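\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathfrak P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\HTP}{\operatorname{HTP}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\smp}{\operatorname{sp}}

\begin{document}
\title[15 unknowns over the rationals]{15 unknowns for Hilbert's tenth problem over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert's tenth problem, bounded variables, Selmer groups, Maynard--Tao sieve, primitive points.}

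\begin{abstract}
We prove that $\HTP_{15}(\Q)$ is undecidable, using the recently announced $abc$ and Vojta inequalities and the pointwise $2$-converse. The best bound we have found in the literature is $17$.
\end{abstract}
\maketitle

\section{Introduction}

Write $\HTP_n(\Q)$ for the problem of deciding whether an integer polynomial in $n$ variables has a rational zero. The analogue over $\Z$ is undecidable for large $n$ by \cite{DPR,Mat}. In 2026 OpenAI \cite{OAI} settled the rational problem with $n$ unbounded, and Bhargava and Burungale \cite{BB} gave a diophantine definition of $\Z$ in $\Q$. Sun \cite{Sun38} obtained undecidability for $n=38$ and then for $n=27$. Later he reached $n=17$ in \cite{Sun17}. We know this last work through the account of Prunescu and Negulescu \cite{PN}, who use it, with the $abc$ and Vojta inequalities, to define $\Z$ in $\Q$ with ten witnesses.

\begin{theorem}\label{thm:main}
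Granting the announced results \textup{(I1)--(I3)} of Section~\ref{sec:inputs}, $\HTP_{15}(\Q)$ is undecidable.
\end{theorem}

The three inputs come from recent unrefereed work, which we have not verified. We do not determine the least $n$ for which $\HTP_n(\Q)$ is undecidable.

As in Sun's construction, we must certify that three rationals are integers and that a fourth number is nonnegative. There each integer is the index of a point on an elliptic curve over a quadratic field, which costs two unknowns. Here it is the index of a point on a curve $E_0$ over $\Q$, which costs one. We keep the comparison of two conjugate places from \cite{OAI}, but carry it out on a twist of $E_0$ and pass to $E_0$ at one of the two places. A fourth point of $E_0$ makes this passage sound at Wieferich primes. The net saving is two unknowns.

The passage requires primes at which the generator of the twist is almost a primitive point of $E_0(\F_p)$, a condition of Artin type. We find them with a Maynard--Tao sieve for Gaussian norm forms, allowing a finite list of twists as in the method of Gupta--Murty \cite{GM} and Heath-Brown \cite{HB}. These two methods were combined for linear forms by Baker and Pollack \cite{BP}. Such a sieve cannot prescribe which forms are prime, so it does not supply the extra primes needed by Sun's sign test \cite[Theorem~3.6]{PN}. We therefore prove a new square test in two unknowns that checks valuations and a sign together. The count is
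\[
3+(3+1)+2\cdot2+1+2+1=15.
\]
Its terms are the three rationals, the four points of $E_0$, two points of the twist, a slope, the square test, and one variable for all finite choices.

\section{Arithmetic inputs and the cyclic carriers}\label{sec:inputs}

Let $\N=\{0,1,\ldots\}$, and let $h$ be the logarithmic Weil height. For a nonzero integer $m$, let $\smp(m)$ be the product of the primes dividing $m$ exactly once. We use the following statements.

\begin{itemize}
\item[(I1)] For each $\epsilon>0$, coprime positive integers $a+b=c$ satisfy $c\ll_\epsilon\rad(abc)^{1+\epsilon}$ (\cite{OAIabc}; see \cite[Theorem~3.1]{PN}).
\item[(I2)] Let $n\le2$, and let a form $\Phi\in\Z[X_0,\ldots,X_n]$ of degree $g$ define a reduced normal crossings divisor. Then $\log\rad\Phi(\mathbf x)\ge(g-n-\frac54)h(\mathbf x)-O(1)$ for primitive $\mathbf x$ outside a proper closed subset of $\mathbb P^n$ (see \cite[Theorem~3.2]{PN}).
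\item[(I3)] If an elliptic curve over $\Q$ has a rational point of order two and $2^\infty$-Selmer corank at most one, its Tate--Shafarevich group is finite \cite[Theorem~1.1]{OAI2}.
\end{itemize}
As $\rad(m)^2\le|m|\smp(m)$, (I2) gives
\begin{equation}\label{eq:simple}
\log\smp(\Phi(\mathbf x))\ge(g-2n-\tfrac52)h(\mathbf x)-O(1).
\end{equation}

\begin{proposition}\label{prop:source}
No algorithm decides whether $P\in\Z[X_1,X_2,X_3,T]$ has a zero in $\Z^3\times\N$.
\end{proposition}

Judging from \cite{PN}, a problem of this shape is also the source in \cite{Sun17}, and we claim no novelty for it. For completeness we prove it from (I1) in the appendix. The next two devices are Sun's; compare \cite[Section~2]{PN}.

\begin{lemma}\label{lem:monic}
From a nonconstant $P$ one can compute $q,\tau\in\Z[u_1,u_2,u_3,w]$ with the following properties. The leading coefficient of $q$ in $w$ is constant. For $\mathbf u\in\Z^3$, every rational root $w$ of $q$ is an integer. Finally, $P$ has a zero in $\Z^3\times\N$ if and only if $q=0$, $\tau\ge0$ is soluble in integers.
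\end{lemma}
\begin{proof}
Let $P_g$ be the leading form of $P$, of degree $g$. Choose integers $v_i,s$ with $c=P_g(v_1,v_2,v_3,sv_1)\ne0$, and $e$ with $2^{e-1}>|c|$. The substitution $X_i=u_i+v_iw^e$, $T=\tau=w+sX_1$ is a bijection of $\Z^4$. It turns $P$ into a polynomial $q$ equal to $cw^{eg}$ plus terms of $w$-degree at most $eg-e+1$. A root with $v_p(w)<0$ would force $v_p(c)\ge e-1$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:nest}
For $x,y\in\Q$ and $x*y=x^{100}+y^{100}$, we have $h(x),h(y)\le h(x*y)/10+O(1)$.
\end{lemma}
\begin{proof}
We may assume $xy\ne0$. Put $r=x/y$. If $v_p(1+r^{100})=1$, then $v_p(x*y)\ne0$. So \eqref{eq:simple} gives $95h(r)\le2h(x*y)+O(1)$. Also $h(y)\le h(x*y)/100+h(r)+O(1)$, and the same holds for $x$.
\end{proof}

Let $E_0$ be the curve $y^2=x^3-25x$, which has rank one over $\Q$, and write $[144]E_0(\Q)=\Z P_0$. Put $z=-x/y$ and $\rho=1/x$, both extended by zero at the origin $O$. Let $F=\Q(\sqrt{57})$, with conjugation $\sigma$. The primes $2$ and $7$ split in $F$. For a nonzero integer $d$ of $F$, let $E_d$ be the twist $dy^2=x^3-25x$.

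\begin{lemma}\label{lem:twists}
There are infinitely many squareclasses of $d$ for which $v_7(\Nm d)$ is odd and $E_d(F)$ has rank one.
\end{lemma}
\begin{proof}
Consider quadratic characters of $F$ that are trivial above $2$ and $5$ and ramified at just one place above $7$. Changing the component at one real place changes the root number of the twist, so we may fix these components to make it $-1$. By \cite[Theorem~B]{FH}, infinitely many such twists have a simple central zero. Their components above $2$ have conductor exponent five and so are supercuspidal. Hence the Gross--Zagier formula \cite{YZZ} and Kolyvagin's method \cite{Nek} apply, with an auxiliary CM field other than $F(i)$ supplied by \cite{FH}, and give rank one.
\end{proof}

For such $d$, put $m_d=144\,|E_d(F)_{\rm tors}|$ and write $[m_d]E_d(F)=\Z P_d$, with $P_{d^\sigma}=P_d^\sigma$. The field $L_d=F(\sqrt d,\sqrt{d^\sigma})$ is Galois over $\Q$ of degree eight. For $R=(x,y)\in E_d(F)$ define
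\[
R'=(x,\sqrt d\,y),\qquad R''=(x^\sigma,\sqrt{d^\sigma}\,y^\sigma).
\]
Both maps are homomorphisms into $E_0(L_d)$.

\section{A square test that also detects a sign}\label{sec:square}

For $B\in\Q\setminus\{1/9,1/25\}$ put
\[
\Delta_1=\frac{1-B}{1-9B},\quad\Delta_2=\frac{1-4B}{1-25B},\quad e_i=9-25\Delta_i,\quad g_i(X)=X^2-6X+e_i.
\]
Let $\mathcal T(B,\Theta)$ assert that, for some $X_1,X_2\in\Q$,
\begin{equation}\label{eq:test}
Bg_1(X_1),\quad Bg_2(X_2),\quad(B-\Theta^2)X_1X_2\ \in\ \Q^{\times2}.
\end{equation}
The functions $\Delta_1,e_1,\Delta_2,e_2$ of $B$ have simple zeros at $1$, $-2/7$, $1/4$, $-16/125$, respectively. Fix four large primes $w_1,\ldots,w_4$ modulo which $-14$ and $-5$ are squares. Then there is a square integer $B_0$, prime to $14$, with this property: if $B\equiv B_0\pmod{w_r^2}$, the $r$th function has valuation one at $w_r$, while $B$ and the other three are units.

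\begin{proposition}\label{prop:test}
\textup{(i)} If $\mathcal T(B,\Theta)$ holds, then $B>-1$, and $v_p(\Theta)\le0$ for every $p>5$ with $v_p(B)=1$.

\textup{(ii)} Let $B>0$ be a nonsquare that is a square in $\Q_p$ for all $p<100$. Suppose that $B\equiv B_0\pmod{w_r^2}$ and $v_{w_r}(\Theta)<0$ for each $r$, and that $v_p(B)>0\ge v_p(\Theta)$ whenever $v_p(B)$ is odd. Then $\mathcal T(B,\Theta)$ holds.
\end{proposition}

This plays the part of the square-denominator lemma of \cite{BB}. We steer Selmer groups by auxiliary primes in the manner of \cite{SSD,MR}.

\begin{proof}
Put $c=B-\Theta^2$.

(i) If $B\le-1$, then $0<\Delta_i<9/25$, so both roots of $g_i$ are positive. As $g_i(X_i)<0$, we get $X_i>0$, whence $cX_1X_2<0$. This contradicts \eqref{eq:test}. If $v_p(B)=1$, then $g_i\equiv(X-8)(X+2)\pmod p$ and $v_p(g_i(X_i))$ is odd. So $X_i$ is a unit and $v_p(c)$ is even. This excludes $v_p(\Theta)>0$.

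(ii) \emph{Local solutions.} At a place where $B$ is a square, take the $X_i$ large and in suitable squareclasses. Every other place is a prime $p>100$. If $v_p(B)$ is odd, then $-c$ is a square, and we take suitable $X_1,X_2$ near the simple roots congruent to $8$ and $-2$. If $v_p(B)$ is even, then $v_p(c)$ is even and $\Delta_i$ is a unit, because $B$ is a nonsquare. Weil's bound gives a unit $X_i$ of either quadratic character for which $g_i(X_i)$ is a nonresidue. Thus \eqref{eq:test} is soluble everywhere locally.

\emph{Local images.} For $D\in\Q^\times$ put $D_1=D$, $D_2=cD$, and consider the $2$-isogenous curves
\[
C_i:y^2=x(x^2-6D_ix+e_iD_i^2),\qquad C_i':y^2=x(x^2+12D_ix+100\Delta_iD_i^2).
\]
Let $I_{i,v},I_{i,v}'\subseteq\Q_v^\times/\Q_v^{\times2}$ be the images of the descent maps given by $x$, and let $\cS_i,\cS_i'$ be the Selmer groups \cite[Section~X.4]{Sil}. The two images contain $e_i$ and $\Delta_i$, respectively. They are orthogonal complements for the Hilbert symbol, and at good odd primes they are the unramified subgroup. The local solutions give classes $D_v=BX_1$ such that $B\in I_{1,v}\cap I_{2,v}$ whenever $D$ lies in the class $D_v$.

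Let $w$ be one of the $w_r$, and let $v_w(D)$ be even. Then $v_w(D_i)$ is even, and we scale $D_i$ to a unit. If $v_w(\Delta_i)=1$, each value of $(x-3D_i)^2-25\Delta_iD_i^2$ is a square or has valuation one, the latter only when $x$ is a unit. So $I_{i,w}$ is trivial. In the same way $I'_{i,w}$ is trivial if $v_w(e_i)=1$. The other curve has good reduction. Hence the images at $w$ do not depend on $D$, and they contain the local square $B$.

Let $\Sigma$ consist of $\infty,2,3,5$ and the primes where one of $B,c,\Delta_i,e_i$ is not a unit, with the $w_r$ removed. Let $q\notin\Sigma\cup\{w_r\}$ and $v_q(D)=1$. If $\Delta_i$ is a nonresidue at $q$, the equation of $C_i$ gives $I_{i,q}=\langle e_i\rangle$. If $e_i$ is a nonresidue, then $I'_{i,q}=\langle\Delta_i\rangle$. Thus $I_{i,q}$ is unramified, trivial or the whole group, according as the Legendre symbols of $(\Delta_i,e_i)$ are $(-,-)$, $(-,+)$ or $(+,-)$.

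\emph{Choice of the twist.} Start with the Selmer groups defined by the $D_v$ on $\Sigma$, the above images at the $w_r$, and the unramified conditions elsewhere. They satisfy $\cS_i\supseteq\langle B,e_i\rangle$ and $\cS_i'\supseteq\langle\Delta_i\rangle$. Let $\{i,j\}=\{1,2\}$.

If $\theta\in\cS_i\setminus\langle B,e_i\rangle$, adjoin a prime $q$ at which $B,e_i$ are residues and $\theta,\Delta_i,\Delta_j,e_j$ are nonresidues. Such a prime exists because $\theta,B,e_i$ have even valuation at the three primes $w_r$ attached to $\Delta_i,\Delta_j,e_j$. This removes $\theta$ from $\cS_i$ and leaves both groups of $C_j$ unchanged. It adds nothing to $\cS_i'$, since a new element would be ramified at $q$ and would have nontrivial Hilbert symbol with $\theta$ at $q$ alone. Symmetrically, we remove $\theta\in\cS_i'\setminus\langle\Delta_i\rangle$ by a prime at which $\Delta_i$ is a residue and $\theta,e_i,\Delta_j,e_j$ are nonresidues. After finitely many steps,
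\begin{equation}\label{eq:selmer}
\cS_i=\langle B,e_i\rangle,\qquad\cS_i'=\langle\Delta_i\rangle\qquad(i=1,2).
\end{equation}
Let $D$ be the product of the adjoined primes, a signed integer supported on $\Sigma$, and one more prime $q_0$. By Dirichlet's theorem we can choose the last two factors so that $D$ has class $D_v$ for each $v\in\Sigma$. The residues of $q_0$ modulo the $w_r$ are still free, and we use them to make all of $\Delta_1,e_1,\Delta_2,e_2$ nonresidues at $q_0$. Then \eqref{eq:selmer} describes the actual Selmer groups.

Their dimensions are two and one, so the $2^\infty$-Selmer corank of $C_i$ is at most one. By (I3) and the Cassels pairing \cite{Cas}, the rank has the parity of $\dim\cS_i+\dim\cS_i'$. Hence the rank is one and every element of $\cS_i$ comes from a rational point. Choose a point with abscissa $x_i$ in the class $B$; it is not of order two. Then $X_i=x_i/D_i$ satisfies \eqref{eq:test}.
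\end{proof}

\section{Prime values of Gaussian norm forms}\label{sec:sieve}

\begin{proposition}\label{prop:sieve}
There are absolute constants $k$ and $\gamma>0$ with the following property. Let $c_1,\ldots,c_k$ be distinct positive integers, and put $\pi_j=a+ic_jb$. Fix a class of $(a,b)$ modulo a multiple $W$ of $72$ on which the $3k$ numbers
\begin{equation}\label{eq:forms}
\Nm\pi_j,\qquad\Nm(\pi_j-1)/4,\qquad\Nm(\pi_j+1)/144
\end{equation}
are integers prime to $W$. Then, as $X\to\infty$, the class contains $X^{2-o(1)}$ pairs in $(X,2X)^2$ for which at least $18$ of the $\Nm\pi_j$ are prime, and the product of the numbers \eqref{eq:forms} is squarefree with no prime factor below $X^\gamma$.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_{3k}$ be the polynomials \eqref{eq:forms}, with $f_j=\Nm\pi_j$ for $j\le k$. For a smooth compactly supported $G$ on $\R^n$, put $I(G)=\int_{t\ge0}(\partial_1\cdots\partial_nG)^2$, and let $J_m(G)$ be $I$ of its restriction to $t_m=0$. By \cite[Proposition~4.3]{May} there are $k$ and $G_0$ on $\R^k$, supported in $\sum t_j\le1$ on the positive orthant, with $\sum_mJ_m(G_0)>12000\,I(G_0)$. Put $G=G_0\prod_{l>k}G_1(t_l)$, where $G_1$ is supported in $[-1,1/k]$ and $G_1(0)=1$. Then also $\sum_{m\le k}J_m(G)>12000\,I(G)$.

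Let $y$ be a large absolute constant. Enlarge $W$ by the primes up to $y$ and those dividing some $c_j$ or $c_j^2-c_l^2$ $(j\ne l)$, taking $(a,b)\equiv(2,0)$ at each new prime. Fix a smooth nonzero $\phi\ge0$ supported in $(1,2)^2$, and put $R=X^{1/300}$. On our class define
\[
\nu(a,b)=\phi\Big(\frac aX,\frac bX\Big)\bigg(\sum_{\substack{d_l\mid f_l(a,b)\\(d_l,W)=1}}\mu(d_1)\cdots\mu(d_{3k})\,G\Big(\frac{\log d_1}{\log R},\ldots,\frac{\log d_{3k}}{\log R}\Big)\bigg)^2.
\]
Let $S$ be the sum of $\nu$, and let $S_m$ be its sum over the pairs with $f_m$ prime. Expanding the square gives congruence conditions to squarefree moduli $q\le X^{1/50}$. Each modulus occurs at most $C^{\omega(q)}$ times, with at most $C^{\omega(q)}q$ permitted classes, where $C=C(k)$. In $S$ these conditions may plainly be replaced by their densities.

\emph{Distribution of the primes.} In $S_m$ we count Gaussian primes $\pi_m$ with a smooth weight, in fixed reduced classes modulo $c_mW$ and in the permitted classes modulo $q$. Expand in multiplicative characters of $\Z[i]$. Each coefficient is $O(C^{\omega(q)}/q)$, after enlarging $C$. Say that a character has level $q'$ if $q'$ is the least divisor of $q$ such that it is defined modulo $c_mWq'$. Level one gives the main term. After summing over $q$, a primitive character of level $q'$ has total weight $O(q'^{-1/2}(\log X)^{O(1)})$. The levels $1<q'\le(\log X)^A$ are negligible by the Siegel--Walfisz theorem for $\Z[i]$ in regions \cite{Mit}. For the others we use
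\begin{equation}\label{eq:mean}
\sum_\chi\Big|\sum_{\alpha\in\Z[i]}\Lambda(\alpha)\chi(\alpha)\phi_m(\alpha/X)\Big|\ll X^2(\log X)^{O(1)}.
\end{equation}
Here $\chi$ runs over the primitive characters of level in $(1,X^{1/50}]$, $\Lambda$ is the von Mangoldt function, and $\phi_m(a+ic_mb)=\phi(a,b)$. To prove \eqref{eq:mean}, apply Vaughan's identity with both norm cutoffs $X^{1/10}$. The type I sums are negligible by Poisson summation. In the type II sums, separate the variables by Fourier inversion on $\mathbb C^\times$. Both variables have norm at least $X^{1/10}$, and the conductors have norm $O(X^{1/25})$. So Cauchy's inequality and the large sieve \cite{Hux} give \eqref{eq:mean}. The total error in $S_m$ is therefore $O(X^2(\log X)^{-A})$ for every $A$.

\emph{Main terms.} We follow \cite[Lemma~4.1]{Pol}. Write $G(t)$ as an integral of $\exp(-\sum(1+i\xi_l)t_l)$ against a rapidly decreasing function of $\xi$, and put $z_l=(1+i\xi_l)/\log R$. Use $z_l'$ for the second copy of $G$. The main term is an integral of an Euler product, whose factor at $p\nmid W$ is the mean, over residues modulo $p$, of
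\begin{equation}\label{eq:euler}
\prod_{l:\ p\mid f_l}(1-p^{-z_l})(1-p^{-z_l'}).
\end{equation}
Modulo $p$, the $f_l$ are products of $6k$ distinct lines. So $p\mid f_l$ has density $(1+(\frac{-1}p))/p+O(p^{-2})$, and two such conditions have density $O(p^{-2})$. The same holds for $l\ne m$ among the residues with $p\nmid f_m$. Let $\zeta_W$ be the zeta function of $\Q(i)$ without its factors above $W$, and let $\kappa$ be its residue at $1$. The Euler product is
\[
(1+O_k(1/y))\prod_l\frac{\zeta_W(1+z_l+z_l')}{\zeta_W(1+z_l)\zeta_W(1+z_l')},
\]
with $l=m$ omitted for $S_m$. The density of prime $\pi_m$ in our class is asymptotic to $1/(2\kappa\log X)$. With $Z=X^2W^{-2}(\kappa\log R)^{-3k}\int\phi$, integration gives
\[
S=(I(G)+O(1/y)+o(1))Z,\qquad S_m=\tfrac1{600}(J_m(G)+O(1/y)+o(1))Z.
\]
Hence $\sum_mS_m\ge18S$, and the pairs with at least $18$ primes have weight at least $S/k$.

\emph{Removing the bad pairs.} Imposing $p\mid f_l$, for $p\le X^\gamma$ and $p\nmid W$, replaces the mean of \eqref{eq:euler} by $O(|z_lz_l'|(\log p)^2/p)$. Summing over $p$ and $l$, these pairs have weight $O(\gamma^2S)$ for large $X$, with an absolute constant; compare \cite[Proposition~4.2]{Pol}. Fix $\gamma$ so that this is below $S/(2k)$. Since $\nu\le X^{o(1)}$, there remain $X^{2-o(1)}$ pairs.

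A prime $p\le X$ dividing two of the $f_l$ confines $(a,b)$ to $O(1)$ classes modulo $p$. A larger common prime divides their resultant, a nonzero polynomial in $b$, and this accounts for $O(X)$ pairs. If $p^2\mid f_l$, then $p\ll X$ and the corresponding $\pi_j$ or $\pi_j\pm1$ has a divisor of norm $p^2$, which happens for $O(X^2/p^2)$ pairs. Summing over $p>X^\gamma$ discards only $O(X^{2-\gamma})$ pairs.
\end{proof}

\section{Primes at which one carrier is primitive}\label{sec:primitive}

Fix $k,\gamma$ as above, an integer $s\ge8/\gamma$, and an integer $t>54s/\gamma$. By Lemma~\ref{lem:twists} there is a set $\mathcal L=\{d_1,d_1^\sigma,\ldots,d_t,d_t^\sigma\}$ of $2t$ distinct squareclasses as in that lemma. The points $P_d'$ $(d\in\mathcal L)$ are independent, since they transform by distinct quadratic characters over $F$. Fix a positive integer $M$, prime to $14$, that is divisible by $9B_0\prod w_r^2$, and by every prime other than $2,7$ that is below $100$ or divides some $\Nm d$.

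\begin{proposition}\label{prop:primes}
Let $Q\equiv1\pmod{56M}$ be positive, and let $c_1,\ldots,c_k$ be distinct positive integers in one nonzero class modulo $7$. For large $X$ there are $X^{2-o(1)}$ pairs in $(X,2X)^2$ with
\begin{equation}\label{eq:class}
(a,b)\equiv(3,0)\bmod8,\quad(a,b)\equiv(2,0)\bmod MQ,\quad(a,c_1b)\equiv(1,3)\bmod7
\end{equation}
and the following property. There are $d\in\mathcal L$, eighteen indices $j$ with $p_j=a^2+c_j^2b^2$ prime, and primes $\PP_j\mid p_j$ of $L_d$ such that:
\begin{enumerate}
\item the $p_j$ and the orders $n_j',n_j''$ of $P_d',P_d''$ modulo $\PP_j$ are $54$ pairwise coprime integers;
\item modulo $\PP_j$, the point $P_0$ is a multiple of $P_d'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The class \eqref{eq:class} satisfies the hypothesis of Proposition~\ref{prop:sieve}. Take a pair given by that proposition, and let $p=\Nm\pi_j$ be one of eighteen primes. Quadratic reciprocity shows that $p$ splits in $F$ and that $(\Nm d/p)=(p/7)=-1$ for all $d\in\mathcal L$. Fix a prime above $p$ in the compositum of the $L_d$. Exactly one member $d$ of each pair $\{d_l,d_l^\sigma\}$ is a square modulo this prime. For that member, $P_d'$ reduces into $E_0(\F_p)$, and $P_d''$ reduces into the kernel of Frobenius plus one. These two groups have orders $\Nm(\pi_j\pm1)$ in some order. Hence $[144]E_0(\F_p)$ is cyclic of squarefree order, and it contains the reductions of $P_d'$ and $P_0$. Its order has at most $3/\gamma$ prime factors, each at least $X^\gamma$.

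Call $p$ exceptional if some $s$ of the points $P_d'$ generate, modulo a prime above $p$, a group of order at most $Y=CX^{2-\gamma}$. Here $C$ is such that all our groups have order at most $CX^2$. In that case a nonzero combination of these points, with coefficients $O(Y^{1/s})$, reduces to $O$. There are $O(Y)$ such combinations. Each has height $O(Y^{2/s})$, and so reduces to $O$ at $O(Y^{2/s})$ primes. Thus there are $O(X^{2-\gamma/2})$ exceptional primes, each arising from $O(1)$ pairs. Discard those pairs.

Now fix one of the eighteen primes $p$ and a prime factor $q$ of $|[144]E_0(\F_p)|$. Fewer than $s$ values of $l$ give a point in the subgroup of index $q$. Altogether at most $54s/\gamma<t$ values of $l$ fail. So for some $l$, the relevant point generates $[144]E_0(\F_p)$ at all eighteen primes. Take $d=d_l$. Where the square member is $d_l^\sigma$, conjugate the chosen prime by an automorphism of $L_d$ extending $\sigma$; this interchanges $P_d'$ and $P_d''$ up to sign. This proves (2). Assertion (1) follows because the product of the numbers \eqref{eq:forms} is squarefree.
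\end{proof}

\section{The certificate and its soundness}\label{sec:cert}

Choose inductively a set $\mathcal J$ of $k$ positive integers $j\equiv1\pmod7$ such that no three of the points $\pm(j,j^2)$ are collinear. Then the forms
\[
\phi_j=Y_0^2+(jY_1+j^2Y_2)^2\qquad(j\in\mathcal J)
\]
define $2k$ lines with no triple point. Proposition~\ref{prop:sound} will specify a nonzero polynomial $\mathcal G(\eta,\beta)$, divisible by $\eta$ and independent of the input. A \emph{branch} is a choice of $d\in\mathcal L$, disjoint six-element sets $\mathcal J_1,\mathcal J_2,\mathcal J_3\subset\mathcal J$, and integers $0\le s_0\le\deg_\beta\mathcal G$ and $1\le\nu\le5$.

Let $q,\tau$ be as in Lemma~\ref{lem:monic}. On a branch, the data are rationals $u_1,u_2,u_3,\eta$, a rational root $w$ of $q(\mathbf u,w)$, and points
\[
N_1,N_2,N_3,V\in\Z P_0,\qquad H,U\in\Z P_d.
\]
With $*$ associated to the left, put
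\begin{gather*}
Q=1+56M\tau(\mathbf u,w),\qquad\beta=7\big(s_0+Q*u_1*u_2*u_3*z(N_1)*z(N_2)*z(N_3)\big),\\
J_i=\prod_{j\in\mathcal J_i}\big(1+\eta^2(j+j^2\beta)^2\big),\qquad B=B_0QJ_1J_2J_3.
\end{gather*}
For $i=1,2,3$, let $\mathcal D_i\subset L_d$ be the list
\begin{gather*}
J_i,\quad\rho(V),\quad\rho(H''),\quad\rho(U''),\quad\rho(H'-P_0),\quad\rho(U'-N_i),\\
\frac{z(U'')}{z(H'')}-u_i,\qquad\frac{z(U'-N_i)}{z(H'-P_0)}-u_i,\qquad\frac{z(H'-P_0)}{z(V)}-1.
\end{gather*}
Say that $\mathcal D_i$ \emph{passes} at a prime of $L_d$ if all its entries have positive valuation there. As in \cite{Sun38}, we merge the tests by a trace:
\[
\Psi=\sum_{i=1}^3\prod_{D\in\mathcal D_i}\frac B{B+D^2},\qquad\Theta=\Tr_{L_d/\Q}\Psi+\frac{\nu B}{\eta^2}.
\]
The data form a \emph{certificate} if all these expressions are defined, $\mathcal G(\eta,\beta)\ne0$, and $\mathcal T(B,\Theta)$ holds.

Let $p$ be unramified in $L_d$. If $v_p(B)$ is odd, each $B/(B+D^2)$ is integral above $p$. If $v_p(B)=1$, its residue at $\PP\mid p$ is one when $v_\PP(D)>0$, and zero otherwise.

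\begin{lemma}\label{lem:local}
Let $p>5$ be unramified in $L_d$, let $v_p(u_i)\ge0$, and write $N_i=[n]P_0$. If $\mathcal D_i$ passes at some $\PP\mid p$, then $u_i\equiv n\pmod p$.
\end{lemma}
\begin{proof}
Extend the formal logarithm to a homomorphism $\log$ on the points of $E_0$ over the completion at $\PP$. On the kernel of reduction, $\log R$ equals $z(R)$ times a unit congruent to one. Write $H=[e]P_d$, $U=[f]P_d$, $\lambda_0=\log P_0\ne0$ and $\lambda=\log P_d'$. Put
\[
\alpha=\log(H'-P_0)=e\lambda-\lambda_0,\qquad\alpha_1=\log(U'-N_i)=f\lambda-n\lambda_0.
\]
The tests give $f/e\equiv\alpha_1/\alpha\equiv u_i$, and $v_\PP(\alpha)=v_\PP(\log V)\ge v_\PP(\lambda_0)$. Hence also $v_\PP(e\lambda)\ge v_\PP(\lambda_0)$. So the right side of
\[
(u_i-n)\lambda_0=\alpha(\alpha_1/\alpha-u_i)-e\lambda(f/e-u_i)
\]
has valuation greater than $v_\PP(\lambda_0)$.
\end{proof}

\begin{proposition}\label{prop:sound}
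One can choose $\mathcal G$ so that every certificate has $\mathbf u\in\Z^3$, $w\in\Z$ and $\tau\ge0$.
\end{proposition}
\begin{proof}
Write $(1:\eta:\eta\beta)=(Y_0:Y_1:Y_2)$ in coprime integers, and let $\mathsf h$ be the height of this point. First choose $\mathcal G$ to vanish on the exceptional sets of (I2) for all products of eighteen $\phi_j$. Below we multiply it only by a polynomial in $\eta$, so the range of $s_0$ is now fixed. All implied constants are independent of the input.

Consider the primes dividing $\prod\phi_j$ exactly once, where $j$ runs over the eighteen chosen indices, and give $p$ the weight $\log p$. By \eqref{eq:simple} their total weight is at least $29\mathsf h-O(1)$. Each $\phi_j$ accounts for at most $2\mathsf h+O(1)$. So, for a given $i$, those belonging to $\mathcal J_i$ have weight at least $5\mathsf h-O(1)$. None of them divides $Y_0$.

Write $N_i=[n]P_0$. As $h(\beta)\le\mathsf h$, Lemma~\ref{lem:nest} bounds $h(Q)$, $h(u_i)$ and $h(z(N_i))$ by $\mathsf h/10+O(1)$. The growth of the canonical height gives the same bound for $\log(1+|n|)$. Discard the primes with $v_p(\eta)>0$, $v_p(Q)\ne0$ or $v_p(u_i)<0$, those dividing $30B_0$, and those ramified in $L_d$. The remaining weight is at least $3\mathsf h-O(1)$.

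At a remaining prime $p$ we have $v_p(B)=1$, and $J_{i'}$ is a unit for $i'\ne i$. If $\mathcal D_i$ passed nowhere above $p$, then $\Psi$ would vanish modulo every prime above $p$. This would give $v_p(\Theta)>0$, contrary to Proposition~\ref{prop:test}(i). So $u_i\equiv n\pmod p$ by Lemma~\ref{lem:local}. If $u_i\ne n$, it follows that
\[
3\mathsf h-O(1)\le h(u_i-n)\le\mathsf h/5+O(1).
\]
Then $\eta$ lies in a fixed finite set, which we exclude by further factors of $\mathcal G$.

Thus $\mathbf u\in\Z^3$, and $w,\tau\in\Z$ by Lemma~\ref{lem:monic}. If $\tau<0$, then $Q\le-1$. As $B_0J_1J_2J_3\ge1$, this gives $B\le-1$, again contrary to Proposition~\ref{prop:test}(i).
\end{proof}

\section{Completeness}\label{sec:complete}

\begin{proposition}\label{prop:complete}
Every integer solution of $q=0$, $\tau\ge0$ extends to a certificate.
\end{proposition}
\begin{proof}
Put $N_i=[u_i]P_0$, and choose $s_0$ so that $\mathcal G(\,\cdot\,,\beta)$ is not identically zero. Since $|E_0(\F_7)|=8$, the $z(N_i)$ are $7$-integral. Hence $\beta\ge0$ and $v_7(\beta)>0$. Let $m$ be the denominator of $\beta$. Apply Proposition~\ref{prop:primes} to $Q$ and $c_j=m(j+j^2\beta)$ $(j\in\mathcal J)$, with $X$ large, and put $\eta=mb/a$. Only $O(X)$ pairs give $\mathcal G(\eta,\beta)=0$, and we avoid them. Split the eighteen indices into three sets $\mathcal J_i$ of size six. Then
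\[
B=B_0Q\,a^{-36}\prod_jp_j.
\]
At each $p_j$ we have $v_{p_j}(B)=1$ and $v_{p_j}(\eta)=0$.

By (1) and (2) of Proposition~\ref{prop:primes}, there is $e\ne0$, divisible by every $n_j''$ and by a high power of every $p_j$, with $[e]P_d'\equiv P_0\pmod{\PP_j}$ for all $j$. Next choose $f$ so that, for $j\in\mathcal J_i$, we have $f\equiv u_ie$ modulo $n_j'n_j''$ and $f/e\equiv u_i\pmod{p_j}$. Finally choose $g$ with $g\equiv0\pmod{n_j'}$ and $g\equiv-1\pmod{p_j}$ for all $j$. Put $H=[e]P_d$, $U=[f]P_d$ and $V=[g]P_0$.

Let $j\in\mathcal J_i$. The five points appearing in $\mathcal D_i$ reduce to $O$ at $\PP_j$. In the notation of Lemma~\ref{lem:local}, $e\lambda$ and $f\lambda$ have larger valuation than $\lambda_0$. Hence $\alpha/\lambda_0\equiv-1$, $\alpha_1/\lambda_0\equiv-u_i$ and $(\log V)/\lambda_0\equiv-1$. So $\mathcal D_i$ passes at $\PP_j$. The other two lists fail at every prime above $p_j$, because their first entries are units. Therefore $\Theta$ is congruent modulo $p_j$ to an integer between $1$ and $8$, and is a unit.

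The other primes with $v_p(B)$ odd divide $Q$. They are unramified in $L_d$, and $\Tr\Psi$ is integral at them. Since $Q\mid b$, we have $v_p(B/\eta^2)<0<v_p(B)$, so $v_p(\Theta)<0$. At each $w_r$, too, $B/\eta^2$ is nonintegral, so at most one $\nu$ makes $\Theta$ integral there. Choose $\nu$ avoiding these four values.

By \eqref{eq:class}, $B/B_0\equiv1\pmod{8M}$ and $B/B_0\equiv3^{18}\pmod7$. Also $B$ is a positive nonsquare. Thus Proposition~\ref{prop:test}(ii) gives $\mathcal T(B,\Theta)$.
\end{proof}

\section{Variable count and proof of Theorem~\ref{thm:main}}

We use Sun's compiler \cite[Section~19]{Sun38}, in the form stated in \cite[Theorem~3.8]{PN}. Suppose a condition on $n$ free rationals involves finitely many branches, successive choices of rational roots of monic polynomials, and equations and inequations between rational functions of all these quantities. Then one can compute an integer polynomial in $n+1$ variables that has a rational zero exactly when the condition can be satisfied.

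Represent each of $N_1,N_2,N_3,V$ by an affine preimage under $[144]$, and each of $H,U$ by an affine preimage under $[m_d]$. The preimage $(0,0)$ represents $O$. Only the abscissas are free. The ordinates, the root $w$ and the three square roots in \eqref{eq:test} are finite choices. Elements of $F$ and $L_d$ are written in fixed rational bases.
\begin{center}
\begin{tabular}{lr}\toprule
Unknowns&Number\\\midrule
The rationals $u_1,u_2,u_3$&3\\
Abscissas in $\Q$ for $N_1,N_2,N_3,V$&4\\
Abscissas in $F$ for $H,U$&4\\
The slope $\eta$&1\\
The parameters $X_1,X_2$&2\\
The compiler variable&1\\\midrule
Total&\textbf{15}\\\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The data $B_0,\mathcal L,m_d,M,\mathcal J,\mathcal G$ are finite and independent of the input, so they can be built into an algorithm. Given a nonconstant $P$, compute $q,\tau$ and compile the certificate into a polynomial in fifteen unknowns. By Lemma~\ref{lem:monic} and Propositions~\ref{prop:sound} and~\ref{prop:complete}, it has a rational zero if and only if $P$ has a zero in $\Z^3\times\N$. Now apply Proposition~\ref{prop:source}.
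\end{proof}

\appendix
\section{The source in three integers and one natural number}

We prove Proposition~\ref{prop:source} from (I1). The notation here is independent of the preceding sections.

\subsection{The conditions}
By \cite{Mat}, solubility in integers is undecidable for systems of linear equations and equations $u'=u^2$. Substitute $z=4u+1$, and adjoin $z_1=1$. An equation $z'=z^2$ is equivalent to $z''=z'+4z_1$ together with $z''^2-z'^2=8z^2+16z_1^2$. So it suffices to encode a system
\begin{equation}\label{a:system}
\sum_{i=1}^s\lambda_{ti}z_i^{d_t}=0\quad(d_t\in\{1,2\}),\qquad z_1=1,\quad z_i\equiv1\pmod4.
\end{equation}
For each $i$ add a \emph{divisibility row}, with $d_t=3$, $\lambda_{ti}=1$ and the other coefficients zero. These rows are not equations of the system. Number all the rows by $4\le t<T$, and let row $T$ be zero.

Put $\kappa=2^{T+4}$ and $K=4(s+1)$. Fix odd primes $c_1<\cdots<c_s$, and a multiple $D\ge20\kappa^2$ of $2^{T+2}(c_s!)^2$. Let $A$ be a multiple of $(D+1)!$, large in terms of these data and of one constant from (I1). Put
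\[
\eps=A+\sqrt{A^2-1},\qquad\Lambda=\eps^K,\qquad x_n=[\Lambda^n],
\]
where $[\,\cdot\,]$ is the rational part in $\Z[\eps]$. We use the standard properties of these numbers. We have $x_n\equiv1$ modulo $A$ and modulo $A^2-1$. Next, $\gcd(x_m,x_n)$ is $x_{\gcd(m,n)}$ if $v_2(m)=v_2(n)$, and is $1$ otherwise. If $z\equiv1\pmod4$, then $x_{nz}\equiv zx_n\pmod{x_n^3}$. If $z$ is odd and $p\mid x_n$, then $v_p(x_{nz})=v_p(x_n)+v_p(z)$.

Applying (I1) to the Pell equation gives $x_n^2\ll(Ax_n\rad x_n)^{16/15}$. Hence $\smp(x_n)\gg x_n^{3/4}A^{-2}$, and so
\begin{equation}\label{a:abc}
\smp(x_n)\ge x_n^{1/2}\qquad(|n|\ge16).
\end{equation}

The unknowns are an odd multiple $r$ of $D+1$, an integer $w$, and an odd integer $j$. Put $c_0=r$, and for $0\le i\le s$ define
\begin{gather*}
n_i=Dr+c_i,\qquad b_i=n_i/c_i,\qquad N_i=x_{n_i}/x_{c_i},\qquad N=\prod_iN_i,\\
\cN=\prod_{t=4}^Tx_{2^tr},\qquad E_t=\cN/x_{2^tr}.
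\end{gather*}
Since $\Lambda^{Dr}\equiv1\pmod\cN$, we have $N_i\equiv1\pmod\cN$. The $b_i$ are pairwise coprime, and $b_i$ is prime to $c_l$ for $l\ne i$. So a prime dividing $N_i$ and $N_l$ divides $x_{c_i}$ and $x_{c_l}$, and hence $b_i$ and $b_l$. Thus the $N_i$ are pairwise coprime.

Put $G=x_1+(1-x_1)N$ and
\[
X+Z\sqrt{G^2-1}=(G+\sqrt{G^2-1})^j,\qquad Y=X+Z(\Lambda-\Lambda^{-1})/2.
\]
Then $Y\equiv\Lambda^j\pmod N$ and $Z\equiv j\pmod\cN$. Let $\lambda_{t0}=0$, $\sigma_0=1$, and $\sigma_i=-1$ for $i\ge1$. With Kronecker's $\delta$, set
\[
\Phi_i(Y)=[\eps^{i+1}Y]\cN+\sum_tE_t\big(\lambda_{ti}[Y^{2^t}]^{d_t}+\delta_{i1}[Y^2]\big)+\sigma_i[Y^\kappa]x_{\kappa r}\cN.
\]
Put $Q_0(Y)=[Y^{2^T}]^{13}$, $Q_1(Y)=\prod_{4\le t<T}[Y^{2^t}]^{13}$ and $Z_0=Z_1=\cN^4$. For $i\ge2$ put $Q_i=1$ and $Z_i=0$. We claim that \eqref{a:system} is soluble exactly when some $r,w,j$ satisfy
\begin{gather}
Q_i(Y)\big(w-\Phi_i(Y)N/N_i\big)\equiv Z_iN/N_i\pmod{N_i}\qquad(0\le i\le s),\label{a:a}\\
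w\equiv ZE_t\pmod{x_{2^tr}}\qquad(4\le t\le T),\label{a:b}\\
0<wN_0<Nx_{2\kappa r}.\label{a:c}
\end{gather}

\subsection{The conditions imply solubility}
Put $\rho=|r|$. Choose odd $e_i\equiv j\pmod{2n_i}$ with $|e_i|\le|n_i|$. Then $Y\equiv Y_i=\pm\Lambda^{e_i}\pmod{N_i}$. From now on $Q_i,\Phi_i$ mean $Q_i(Y_i),\Phi_i(Y_i)$. We first show that
\begin{equation}\label{a:small}
|e_i|\le4\kappa\rho.
\end{equation}

For $i=0,1$, Dirichlet's principle gives $1\le q\le2\kappa(D+1)$ and $e'\equiv qe_i\pmod{n_i}$ with $|e'|\le\rho/(2\kappa)$. Let $g=2^{T+1}$. If $e'\ne0$, note that $Q_i$ divides $(Y_i^{gq}-Y_i^{-gq})^{14}$, and put $Q_i'=(\Lambda^{ge'}-\Lambda^{-ge'})^{14}$. If $e'=0$, let $q'$ be the odd part of $q$, note that $Q_i$ divides $Q_i(Y_i^{q'})\equiv1$, and put $Q_i'=1$. In both cases $Q_iC_i\equiv Q_i'\pmod{N_i}$, where $C_i$ is one of finitely many symmetric integer Laurent polynomials in $Y_i$. Put $Q'=Q_0'Q_1'$. By \eqref{a:a},
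\[
\frac{Q'w}N\equiv\sum_i\frac{f_i}{x_{n_i}}\pmod1,\qquad f_i=x_{c_i}(Q'\Phi_i+Z_iC_iQ'_{1-i}),
\]
where the last term is omitted for $i\ge2$.

Each $f_i$ is a symmetric Laurent polynomial in $\eps$. Its coefficients lie in $2^{-C}\Z$ and have absolute sum at most $C$, with $C$ independent of $A,r,j$. Put $m_i=K|n_i|$, and reduce $f_i$ modulo $\eps^{m_i}+\eps^{-m_i}$ to $\sum_{|x|<m_i}a_{ix}\eps^x$. After multiplication by $2^C$ the congruence persists. Both sides are then smaller than $1/2$ in absolute value, so they are equal. By \eqref{a:c} the left side is at most $\Lambda^{(2\kappa+3-D)\rho}$. Since $\eps$ is large, the total coefficient of $\eps^{-y}$ in $\sum_{i,x}a_{ix}\eps^{x-m_i}$ must vanish for $y\le K(D-2\kappa-4)\rho$.

The exponents congruent to $\pm(i+1)$ modulo $K$ arise only from $\eps^{i+1}Y_i\,x_{c_i}Q'\cN/2$ and its conjugate. Here $x_{c_i}Q'\cN$ is a nonzero Laurent polynomial in $\Lambda$ of degree at most $\kappa\rho$, so these terms do not cancel on reduction. Their reduced exponents therefore have absolute value below $K(2\kappa+5)\rho$. This proves \eqref{a:small}.

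By \eqref{a:a}, the number $Q_0Q_1\big(w/N-\sum_i(\Phi_i+Z_i/Q_i)/N_i\big)$ is an integer. By \eqref{a:c}, \eqref{a:small} and $D\ge20\kappa^2$, it has absolute value below one. Hence
\begin{equation}\label{a:w}
w=\sum_i(\Phi_i+Z_i/Q_i)N/N_i.
\end{equation}
In the $i$th summand the term $\sigma_ix_{\kappa e_i}x_{\kappa r}\cN$ dominates, and $N_i\le2N_0$. So $w>0$ gives $|e_i|\le|e_0|$.

Put $h_t=x_{2^te_1}$ for $t<T$, and $h_T=x_{2^Te_0}$. These are pairwise coprime and prime to $N$, so \eqref{a:w} gives $Q_i\mid\cN^4$. Let $v_p(h_t)=1$. Then $4v_p(\cN)\ge13$. So $p^4\mid x_{2^tr}$, and $p^3$ divides both $\cN^4/Q_0$ and $\cN^4/Q_1$. If $h_t=x_{2^te}$, then $1+v_p(r)=v_p(x_{2^ter})\ge4$, so $p^3\mid r$. As $j\equiv e_0\pmod r$, \eqref{a:b} and \eqref{a:w} yield
\begin{equation}\label{a:row}
e_0\equiv x_{2e_1}+\sum_i\lambda_{ti}x_{2^te_i}^{d_t}\pmod{\smp(h_t)^3}.
\end{equation}

For $t=T$, the modulus exceeds $|e_0|+x_{2e_1}$ by \eqref{a:abc}. So $e_0=x_{2e_1}$. A divisibility row then shows that $\smp(h_t)$ divides $x_{2^t\gcd(e_1,e_i)}$. By \eqref{a:abc} this forces $e_1\mid e_i$. Write $e_i=\pm z_ie_1$ with $z_i\equiv1\pmod4$, so that $|z_i|\le x_{2e_1}$. Each remaining row gives $\smp(h_t)\mid\sum_i\lambda_{ti}z_i^{d_t}$. Since $\smp(h_t)\ge x_{2e_1}^4$, the sum is zero. Thus \eqref{a:system} is soluble.

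\subsection{Solubility implies the conditions}
Given a solution, let $e_1$ be a large power of $D+1$, and put $e_i=z_ie_1$ and $e_0=x_{2e_1}$. These are all $1$ modulo $4$, and $|e_i|<e_0$ for $i\ge1$. With $h_t$ as above, put $r_0=e_0e_1\prod_th_t^3$ and $r=r_0\ell$. All prime factors of the $x_n$ exceed $D+1$. So Dirichlet's theorem gives a large prime $\ell$ for which $b_1,\ldots,b_s$ are composite and prime to $\prod_tx_{2^tr_0}$.

A prime $p\mid\cN$ either divides $\prod_tx_{2^tr_0}$, or has $\ell$ dividing the order of $\Lambda$ modulo $p$, so that $p\equiv\pm1\pmod\ell$. In particular $p\ne\ell$. If $p\mid b_i$ with $i\ge1$, we are in the second case. Then $b_i/p\equiv\pm1\pmod\ell$ and $b_i/p\le2Dr_0$, so $b_i=p$, a contradiction. Hence the $n_i$ are pairwise coprime, $n_1,\ldots,n_s$ are prime to $\cN$, and $\gcd(n_0,x_{2^tr})=h_t^3$.

As $h_t^4\mid x_{2^tr}$, formula \eqref{a:w} with $Y_i=\Lambda^{e_i}$ defines an integer $w$. It satisfies \eqref{a:c} and $w\equiv e_0E_t\pmod{h_t^3}$. So the congruences $j\equiv e_i\pmod{4n_i}$ and $jE_t\equiv w\pmod{x_{2^tr}}$ are compatible. They give \eqref{a:a} and \eqref{a:b}.

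\subsection{One polynomial}
For integers $y_1,y_2$ write
\begin{gather*}
\Lambda^r=\big(\Lambda(\xi_1+y_1\sqrt{A^2-1})^{2K}\big)^{D+1},\qquad\xi_1^2=1+(A^2-1)y_1^2,\\
X+Z\sqrt{G^2-1}=(G+\sqrt{G^2-1})(\xi_2+y_2\sqrt{G^2-1})^2,\qquad\xi_2^2=1+(G^2-1)y_2^2.
\end{gather*}
The rational choices of $\xi_1,\xi_2$ are integers, and they give exactly the permitted $r,j$. Since the moduli are pairwise coprime, \eqref{a:a}--\eqref{a:c} take the form $S\mid S'$ and $R>0$, with $S=N\cN$. Here $S,S',R$ are polynomials in $y_1,y_2,w,\xi_1,\xi_2$, and $S\ne0$ for all four choices of the roots.

Following the idea of \cite{MRob}, put
\[
\theta=S'/S+W\xi_1+W^2\xi_2+W^3(2R-1),\qquad W=(2+y_1^2+y_2^2+w^2)^m.
\]
For a computable large $m$, Liouville's inequality shows that distinct pairs $(\xi_1,\xi_2)$ give distinct $\theta$. So $\theta$ is rational only if $\xi_1,\xi_2$ are. In that case $\theta\in\N$ exactly when $S\mid S'$ and $R>0$. The product of $S\tau-S\theta$ over the four choices, cleared of numerical denominators, is the required polynomial in $y_1,y_2,w$ and $\tau$. \qed

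\begin{thebibliography}{99}
\bibitem{BP} R. C. Baker and P. Pollack, \emph{Bounded gaps between primes with a given primitive root, II}, Forum Math. 28 (2016).
\bibitem{BB} M. Bhargava and A. Burungale, \emph{A Diophantine definition of $\Z$ in $\Q$}, arXiv:2611.16130.
\bibitem{Cas} J. W. S. Cassels, \emph{Arithmetic on curves of genus 1, VIII}, J. Reine Angew. Math. 217 (1965).
\bibitem{DPR} M. Davis, H. Putnam and J. Robinson, \emph{The decision problem for exponential diophantine equations}, Ann. of Math. 74 (1961).
\bibitem{FH} S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for automorphic $L$-functions on $\mathrm{GL}(2)$}, Ann. of Math. 142 (1995).
\bibitem{GM} R. Gupta and M. R. Murty, \emph{Primitive points on elliptic curves}, Compositio Math. 58 (1986).
\bibitem{HB} D. R. Heath-Brown, \emph{Artin's conjecture for primitive roots}, Quart. J. Math. 37 (1986).
\bibitem{Hux} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields}, Mathematika 15 (1968).
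\bibitem{Mat} Yu. Matiyasevich, \emph{Enumerable sets are diophantine}, Dokl. Akad. Nauk SSSR 191 (1970).
\bibitem{MRob} Yu. Matiyasevich and J. Robinson, \emph{Reduction of an arbitrary diophantine equation to one in 13 unknowns}, Acta Arith. 27 (1975).
\bibitem{May} J. Maynard, \emph{Small gaps between primes}, Ann. of Math. 181 (2015).
\bibitem{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010).
\bibitem{Mit} T. Mitsui, \emph{Generalized prime number theorem}, Japan. J. Math. 26 (1956).
\bibitem{Nek} J. Nekov\'a\v r, \emph{The Euler system method for CM points on Shimura curves}, London Math. Soc. Lecture Note Ser. 320 (2007).
\bibitem{OAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, 2026.
\bibitem{OAI2} OpenAI, \emph{A pointwise 2-converse for elliptic curves with rational two-torsion}, preprint, 2026.
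\bibitem{OAIabc} OpenAI, \emph{The abc conjecture}, preprint, December 2026.
\bibitem{Pol} D. H. J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. 1 (2014).
\bibitem{PN} M. Prunescu and R. Negulescu, \emph{Ten existential witnesses for the integers in the rationals}, arXiv:2612.50279.
\bibitem{Sil} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Springer, 2009.
\bibitem{SSD} A. Skorobogatov and P. Swinnerton-Dyer, \emph{2-descent on elliptic curves and rational points on certain Kummer surfaces}, Adv. Math. 198 (2005).
\bibitem{Sun38} Z.-W. Sun, \emph{38 unknowns for Hilbert's tenth problem over the rationals}, October 2026; later version with 27 unknowns, arXiv:2610.20691.
\bibitem{Sun17} Z.-W. Sun, \emph{17 unknowns for Hilbert's tenth problem over $\Q$}, Hexagon 2612.05565, December 2026.
\bibitem{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, \emph{The Gross--Zagier Formula on Shimura Curves}, Ann. of Math. Stud. 184, 2013.
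\end{thebibliography}
\end{document}
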